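# Chebyshev threading and the two diagonals of a crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bonahon and Wong's theorem that, at a root of unity, an irreducible representation of the Kauffman bracket skein algebra has a classical shadow. The main point is that links threaded by the Chebyshev polynomial $T_N$ satisfy a skein relation. We show that the degree of a combination of threaded links, measured against any arc, is determined modulo $2N$. Applied to the two diagonals of a crossing, this forces the relation. The same idea gives a short proof of the "miraculous cancellations" for the quantum trace.

## 1. Introduction

### Statements

The skein module $\mathcal S^A(M)$ of an oriented 3-manifold $M$ is the complex vector space spanned by isotopy classes of framed links, modulo the relations
$$L=A\,L_++A^{-1}L_-,\qquad L\sqcup O=-(A^2+A^{-2})\,L .$$
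Here $L_\pm$ are the two smoothings of a crossing of $L$, and $O$ is the trivial framed knot. For an oriented surface $S$, stacking makes $\mathcal S^A(S)=\mathcal S^A(S\times[0,1])$ an algebra. Diagrams on a surface carry the vertical framing.

Throughout, **$A^4$ is a root of unity of order $N\ge1$**, and
$$\mu=A^{2N}=\pm1,\qquad \varepsilon=A^{N^2}.$$
Define $T_N$ by $T_N(z+z^{-1})=z^N+z^{-N}$. It is monic of degree $N$, and all its exponents are congruent to $N$ modulo 2. Write $L^{(n)}$ for $n$ parallel copies of $L$. If $T_N(x)=\sum c_nx^n$, the *threading* $L^T$ is obtained by replacing each component $K$ of $L$ by $\sum c_nK^{(n)}$ and expanding multilinearly.

The following three theorems are due to Bonahon and Wong [BW2]. Theorem A is stated for 3-manifolds, as in [Le].

**Theorem A (Chebyshev homomorphism).** *For every oriented 3-manifold $M$, the assignment $L\mapsto L^T$ defines a linear map $\Phi\colon\mathcal S^\varepsilon(M)\to\mathcal S^A(M)$. For a thickened surface, $\Phi$ is an algebra homomorphism, and its image is central if $\mu=1$.*

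**Theorem B (classical shadow).** *Let $S$ be a connected oriented surface of finite type, and let $A^2$ be a primitive $N$-th root of unity with $N$ odd. Let $\rho\colon\mathcal S^A(S)\to\operatorname{End}(V)$ be a finite-dimensional irreducible representation. Then there is a unique $\mathrm{SL}_2(\mathbb C)$-character $r$ of $\pi_1(S)$ if $A^N=-1$, or a unique spin-twisted character $r$ if $A^N=1$, such that*
$$T_N(\rho(K))=-\operatorname{Tr}r(K)\,\mathrm{Id}_V$$
*for every simple closed curve $K$ on $S$. Moreover, for every framed link $L$,*
$$\rho(L^T)=\prod_K\bigl(-\operatorname{Tr}r(K)\bigr)\,\mathrm{Id}_V,$$
*where $K$ runs over the components of $L$.*

**Theorem C (miraculous cancellations).** *Let $\lambda$ be an ideal triangulation of a punctured surface $S$, and let $A=\omega^{-2}$ and $\iota=\omega^{N^2}$. Let $F\colon\mathcal T^\iota(\lambda)\to\mathcal T^\omega(\lambda)$ be the homomorphism of Chekhov–Fock algebras that raises each generator to the $N$-th power. Then the quantum trace maps satisfy*
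$$\operatorname{Tr}^\omega_\lambda\circ\,\Phi=F\circ\operatorname{Tr}^\iota_\lambda .$$

Theorem B is the main theorem of [BW2] (Theorems 1 and 2 there, with their extension to links). All of its difficulty lies in Theorem A, that is, in the identity
$$L^T=\varepsilon\,L_+^T+\varepsilon^{-1}L_-^T. \tag{1}$$

### Earlier proofs

- Bonahon and Wong [BW2] prove (1) by computing quantum traces of Jones–Wenzl idempotents for generic $A$ and passing to a limit.
- Lê [Le] gave the first purely skein-theoretic proof. It combines transparency (Lemma 1 below) with filtrations defined by arcs. It then carries out explicit computations in a marked annulus and in the twice-punctured disc, and reduces the other cases to that one.
- Lê and Paprocki [LP] use embeddings into quantum tori. Bloomquist and Lê [BL], and Korinman and Quesney [KQ] for odd order, use stated skein algebras.
- Higgins and Tambe [HT] give a short proof from skein versions of Steinberg's tensor product formula. These involve the Jones–Wenzl projectors on $N-1$ and $2N-1$ strands at the root of unity.
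- Bonahon [Bo] proves the matrix identity behind Theorem C using the Clebsch–Gordan decomposition for $U_q(\mathfrak{sl}_2)$.

### What is new

The theorems are known; our contribution is the proofs. We show that **(1) follows from transparency and a count of intersection points.** Transparency determines the degree of a threaded element along an arc modulo $2N$ (Lemma 2). Along each diagonal of the crossing, the difference of the two sides of (1) has degree less than $2N$, and therefore degree $0$. This forces the difference to vanish.

The proof of Theorems A and B uses no Jones–Wenzl projectors, quantum binomial coefficients, quantum tori, stated skeins or quantum groups. It treats all roots of unity and all types of crossing at once. The only coefficients of a cabled crossing that it needs are $A^{\pm N^2}$.

The idea of combining transparency with degrees along arcs is Lê's. He encircles the strands by a closed loop, whose eigenvalue $-A^{2k+2}-A^{-2k-2}$ in degree $k$ does not distinguish $k$ from $-k-2$. We multiply by the arc itself, which removes this ambiguity, and we apply the result to both diagonals. Leading-term arguments like that of Lemma 2 were used to determine centres of skein algebras in [BP] and [FKL]; the latter takes Theorem A as an input.

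Sections 2–4 prove Theorems A and B. Section 5 proves Theorem C and is not needed for the other two.

## 2. Two lemmas

Let $\Sigma$ be a compact oriented surface and $P\subset\partial\Sigma$ a finite set, possibly empty. Let $\mathcal S^A(\Sigma,P)$ be the skein module of tangles with endpoints $P$. A *simple diagram* is a diagram with no crossings and no contractible circles. We use two standard facts, neither of which involves roots of unity.

**Basis theorem** ([PS]; see [Le, §1]). *The isotopy classes of simple diagrams with endpoints $P$ form a basis of $\mathcal S^A(\Sigma,P)$.*

Let $E$ be a union of disjoint proper arcs missing $P$. A *bigon* of a crossingless diagram $\delta$ is a disc, with interior disjoint from $E$, bounded by an arc of $\delta$ and an arc of $E$. Call $\delta$ *taut* if it has no bigon.

**Bigon criterion.** *A simple diagram is taut if and only if it minimizes the number of intersections with $E$ in its isotopy class. Two isotopic taut simple diagrams are related by an isotopy of $\Sigma$ that preserves $E$.*

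We recall the reason. A generic isotopy changes the position relative to $E$ only by births and deaths of innermost bigons. Two different deaths either commute or, if the bigons share a vertex, have the same result. By the diamond lemma, deaths lead from all positions in an isotopy class to the same taut position.

The first lemma and its proof are Lê's [Le, §2]; compare [FG] and [BW2].

**Lemma 1 (transparency).** *Let a link diagram $L$ on a surface cross a link or tangle diagram $\beta$ in $m$ points. Then*
$$(\beta\text{ over }L^T)=\mu^m\,(\beta\text{ under }L^T).$$

*Proof.* Switch the $m$ crossings one at a time. Consider a crossing of $\beta$ with a component $K$ of $L$. A neighbourhood of $K$ is a thickened annulus whose vertically framed core is $K$. We may arrange that it meets the rest of the picture only in one radial arc $b\subset\beta$, passing just over or just under $K$.

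Let $\tau$ be the Dehn twist of the annulus, in the appropriate direction. By the skein relation, placing the core under any of the arcs $\tau^nb$ acts as $A\tau+A^{-1}\tau^{-1}$. Placing it over acts as $A^{-1}\tau+A\tau^{-1}$. So placing $T_N$ of the core under or over $b$ gives, respectively,
$$(A^N\tau^N+A^{-N}\tau^{-N})\,b\qquad\text{or}\qquad(A^{-N}\tau^N+A^N\tau^{-N})\,b .$$
These differ by the factor $A^{2N}=A^{-2N}=\mu$. ∎

This proof uses only $A^{4N}=1$. In particular, $T_N$-threaded links are central whenever $A^{2N}=1$, whatever the parity of $N$.

Let $e$ be a proper arc in $\Sigma$. The *degree* of a closed simple diagram along $e$ is its minimal number of intersections with $e$. For $0\ne X\in\mathcal S^A(\Sigma)$, let $\deg_eX$ be the largest degree of a basis element occurring in $X$.

**Lemma 2 (degree gap).** *Let $X\neq0$ be a linear combination of threaded link diagrams $L^T$ on $\Sigma$, where each $L$ satisfies $|L\cap e|\equiv m\pmod 2$. Then*
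$$\deg_eX\equiv mN\pmod{2N}.$$

*Proof.* Put $k=\deg_eX$. Every diagram in the expansion of $L^T$ meets $e$ in a number of points congruent to $mN$ modulo 2, and the skein relations preserve this parity. So $k-mN$ is even.

Represent each basis element occurring in $X$ by a diagram meeting $e$ minimally. Let $R$ be a thin rectangle around $e$, which these diagrams cross in parallel strands. Let $E$ be the union of the two sides of $R$ parallel to $e$.

Choose a basis element $\gamma$ of degree $k$, with coefficient $x\ne0$ in $X$. Put $e$ over $\gamma$, and let $\gamma^+$ be the result of giving all $k$ crossings the $+$ smoothing. Inside $R$, no arc of $\gamma^+$ returns to the side of $E$ from which it started. Outside $R$, it agrees with $\gamma$. So $\gamma^+$ is taut. It is also simple, since a contractible circle meeting $E$ would produce a bigon. It meets $E$ in $2k$ points.

We claim that no other term contributes to the basis element $\gamma^+$ of $\mathcal S^A(\Sigma,\partial e)$ when $e$ is placed over or under $X$. Let $\gamma'$ occur in $X$, and let $\delta$ be a smoothing of $e\cup\gamma'$ that is isotopic to $\gamma^+$ once its contractible circles are deleted. Any such circle meets $E$, and
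$$|\delta\cap E|=|\gamma'\cap E|\le 2k.$$
Since $2k$ is the minimum for the class of $\gamma^+$, there are no such circles and $\delta$ is taut. Hence an isotopy preserving $E$ carries $\delta$ to $\gamma^+$.

Comparing the two outside $R$ gives $\gamma'=\gamma$, because each of these is recovered from its part outside $R$ by inserting $k$ parallel strands. Comparing them inside $R$ shows that the smoothings agree, because the pairing of the endpoints on $\partial R$ determines the smoothings one after another along $e$. This proves the claim.

The coefficient of $\gamma^+$ is therefore $A^kx$ in ($e$ over $X$), and $A^{-k}x$ in ($e$ under $X$). Lemma 1 gives $A^{2k}=\mu^m$, that is,
$$(A^4)^{(k-mN)/2}=1 .$$
Since $A^4$ has order $N$, the integer $(k-mN)/2$ is divisible by $N$. ∎

## 3. Proof of Theorem A

**The trivial knot.** We have $T_N(-A^2-A^{-2})=2(-1)^N\mu$ and $-\varepsilon^2-\varepsilon^{-2}=-2\mu^N$. These agree if $N$ is odd. They also agree if $N$ is even, since then $\mu=(A^4)^{N/2}=-1$.

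**The crossing.** Draw the crossing in a square $Q$, as one horizontal and one vertical strand. Outside $Q$, the four ends are joined in pairs by two arcs of $L$. Attach to $Q$ a thin band along each of these arcs, perpendicular to the framing. This gives a surface $\Sigma\subset M$, oriented by the framing, with a thickening that misses the other components of $L$.

Let $D,D_+,D_-$ be the diagrams that $L,L_+,L_-$ define on $\Sigma$. To prove (1), it suffices to show that
$$X=D^T-\varepsilon\,D_+^T-\varepsilon^{-1}D_-^T$$
vanishes in $\mathcal S^A(\Sigma)$. Suppose that $X\ne0$.

The diagonals of $Q$ are proper arcs in $\Sigma$. Name them $e_+$ and $e_-$, so that $e_\pm$ meets $D_\pm$ twice and misses $D_\mp$.

*Step 1: $\deg_{e_\pm}X<2N$.* Inside $Q$, each term of $D^T$ is a grid of $i$ horizontal and $j$ vertical strands, with $i,j\le N$. The arc $e_+$ joins two opposite corner cells of the grid. It can be isotoped to any staircase path between these cells, and such a path crosses $i+j$ strands. So every smoothing of the grid has degree at most $i+j$ along $e_+$.

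A $-$ smoothing at any one crossing merges two cells that are diagonal neighbours in the direction of $e_+$. Routing the staircase through this gap saves two intersections. Hence only one smoothing can have degree $2N$: the one with $i=j=N$ and the $+$ smoothing at all $N^2$ crossings. This is $D_+^{(N)}$, with coefficient $A^{N^2}=\varepsilon$.

Thus, modulo diagrams of degree less than $2N$ along $e_+$,
$$D^T\equiv\varepsilon\,D_+^{(N)},\qquad D_+^T\equiv D_+^{(N)},\qquad D_-^T\equiv0 .$$
So $\deg_{e_+}X<2N$. Exchanging $+$ with $-$, and $\varepsilon$ with $\varepsilon^{-1}$, gives $\deg_{e_-}X<2N$.

*Step 2: $X$ is a multiple of the empty diagram.* Each of $D,D_+,D_-$, in general position, meets each diagonal an even number of times. By Lemma 2, $\deg_{e_\pm}X$ is divisible by $2N$. By Step 1, it is $0$.

Cutting $\Sigma$ along $e_\pm$ leaves one annulus around each component of $D_\mp$. So every curve occurring in $X$ is isotopic both to a component of $D_-$ and to a component of $D_+$.

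There is no such curve. To see this, let $x,y$ be the basis of $H_1(\Sigma;\mathbb Z)$ given by the two bands, suitably oriented. If the bands join opposite sides of $Q$, the two smoothings have classes $x+y$ and $x-y$. If they join adjacent sides, one smoothing has class $x+y$, and the other has two components, of classes $x$ and $y$. In each case the classes are distinct up to sign.

*Step 3.* Let $e$ be an arc across one of the bands. Each of $D,D_+,D_-$ meets $e$ once, so Lemma 2 gives $\deg_eX\equiv N\pmod{2N}$. But $\deg_eX=0$ by Step 2. This contradiction proves (1).

So $\Phi$ is well defined. For a thickened surface it is multiplicative, because threading commutes with stacking. If $\mu=1$, its image is central by Lemma 1. ∎

## 4. Proof of Theorem B

We recall the classical description of the skein algebras at $\pm1$. Let $\mathcal R(S)$ be the $\mathrm{SL}_2(\mathbb C)$-character variety of $\pi_1(S)$.

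- The unital algebra homomorphisms $\chi\colon\mathcal S^{-1}(S)\to\mathbb C$ correspond bijectively to the points $r\in\mathcal R(S)$, by $\chi(K)=-\operatorname{Tr}r(K)$ for all knots $K$ [Bu1, PS].
- A spin structure on $S$ gives an algebra isomorphism $\mathcal S^{1}(S)\to\mathcal S^{-1}(S)$ that multiplies each link by a sign. Changing the spin structure by $h\in H^1(S;\mathbb Z/2)$ changes the sign of $L$ by $(-1)^{h(L)}$ [Ba].

The group $H^1(S;\mathbb Z/2)$ acts simply transitively on spin structures. So the unital homomorphisms $\chi\colon\mathcal S^1(S)\to\mathbb C$ correspond bijectively to the *spin-twisted characters*
$$r\in\bigl(\mathcal R(S)\times\operatorname{Spin}(S)\bigr)/H^1(S;\mathbb Z/2).$$
As in [BW2], the trace of such an $r$ on a framed knot is $\operatorname{Tr}r(K)=-\chi(K)$.

Under the hypotheses of Theorem B, $A^4$ has order $N$, $\mu=1$, and $\varepsilon=A^N=\pm1$. By Theorem A and Schur's lemma,
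$$\rho\circ\Phi=\chi\cdot\mathrm{Id}_V$$
for a unital homomorphism $\chi\colon\mathcal S^\varepsilon(S)\to\mathbb C$. Let $r$ be the corresponding character or twisted character.

In $\mathcal S^{\pm1}(S)$ crossing changes have no effect, so a link is the product of its components. This gives the formula for $\rho(L^T)$. For a simple closed curve $K$ we have $K^T=T_N(K)$, which gives the formula for $T_N(\rho(K))$. Simple closed curves generate $\mathcal S^\varepsilon(S)$, so the latter formula alone determines $\chi$, and hence $r$. ∎

## 5. Proof of Theorem C

### A matrix identity

Put $q=A^2$, so that $q^2$ has order $N$ and $q^N=\mu$. For a matrix $M$, let $M^{[N]}$ be obtained by raising each entry to the $N$-th power. The next statement is the main theorem of [Bo]. We prove it by the same two steps as before: a form of transparency, then a degree gap.

**Proposition 3.** *Let each of $M_1,\dots,M_\ell$ be of the form $\begin{pmatrix}f&g\\0&f^{-1}\end{pmatrix}$ with $fg=qgf$, or the transpose of such a matrix. Suppose that entries of different matrices commute. Then*
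$$T_N\bigl(\operatorname{tr}M_1\cdots M_\ell\bigr)=\operatorname{tr}M_1^{[N]}\cdots M_\ell^{[N]} .$$

*Proof.* We may assume that $N>1$, and work in the algebra defined by just these relations. For each $k$, this algebra has a grading $\deg_k$ in which the first row of $M_k$ has degree $1$, the second row has degree $-1$, and the other matrices have degree $0$.

Fix $k$, and write $M_k\cdots M_\ell M_1\cdots M_{k-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Then $t=\operatorname{tr}M_1\cdots M_\ell$ equals $a+d$, with $\deg_ka=1$ and $\deg_kd=-1$.

Let $J=\begin{pmatrix}0&1\\-q&0\end{pmatrix}$. Each factor $M$ satisfies $MJM^{\mathsf t}=M^{\mathsf t}JM=J$. Since entries of different factors commute, so does the product. In particular $ad-qbc=1$ and $bc-qda=-q$, whence $ad-q^2da=1-q^2$. For $t'=qa+q^{-1}d$ this gives
$$t^2-(q+q^{-1})\,tt'+t'^2=(1-q^{-2})(ad-q^2da)=-(q-q^{-1})^2. \tag{2}$$

The polynomials $\sum p_{ij}x^iy^j$ with $\sum p_{ij}\,t^i\,t'^j=0$ form an ideal of $\mathbb C[x,y]$. By (2), this ideal contains
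$$p(x,y)=x^2-(q+q^{-1})xy+y^2+(q-q^{-1})^2 .$$
For $x=z+z^{-1}$, the roots of $p$ are $y=q^{\pm1}z+q^{\mp1}z^{-1}$. They are distinct when $z^2\ne1$, and both satisfy $T_N(y)=q^NT_N(x)$. Since $p$ is monic in $y$, it divides $T_N(y)-q^NT_N(x)$. Therefore
$$T_N(t')=q^N\,T_N(t).$$

The part of $T_N(t')$ of degree $n$ is $q^n$ times the corresponding part of $T_N(t)$. So every degree $n$ occurring in $T_N(t)$ satisfies $q^n=q^N$. It also satisfies $n\equiv N\pmod 2$ and $|n|\le N$. Since $q^2$ has order $N$, we get $n=\pm N$.

This holds for every $k$, so only the multidegrees $Ns$ with $s\in\{\pm1\}^\ell$ occur in $T_N(t)$. Index rows and columns by $+1,-1$, and read $k$ modulo $\ell$. Then $t=\sum_st_s$, where
$$t_s=\prod_k(M_k)_{s_ks_{k+1}}$$
has multidegree $s$. The only product of at most $N$ such terms with multidegree $Ns$ is $t_s^N$. Hence $T_N(t)=\sum_st_s^N$, as required. ∎

### The quantum trace

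We recall its definition from [BW1]. Each triangle $\Delta$ of $\lambda$ has an algebra $\mathcal T^\omega(\Delta)$, with one invertible generator per side and the relations $Z_1Z_2=\omega^2Z_2Z_1$ cyclically. Brackets denote Weyl ordering: $[Z_1^iZ_2^j]=\omega^{-ij}Z_1^iZ_2^j$.

The algebra $\mathcal T^\omega(\lambda)$ lies in $\bigotimes_\Delta\mathcal T^\omega(\Delta)$; the generator of an edge is the Weyl-ordered product of the generators of its two sides. The map $F$ extends to these tensor products by $Z\mapsto Z^N$. It sends each Weyl-ordered monomial to the $N$-th power of the corresponding Weyl-ordered monomial.

The quantum trace $\operatorname{Tr}^\omega_\lambda\colon\mathcal S^A(S)\to\mathcal T^\omega(\lambda)$ is an algebra homomorphism. Suppose that, over each triangle, a link is a stack of vertically framed corner arcs, up to an isotopy preserving the height order of the endpoints on each side. Its quantum trace is then the following state sum.

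1. Assign a sign $\pm1$ to each point of the link over an edge.
2. Give an arc with sign $i$ on side 1 and sign $j$ on side 2 the weight $[Z_1^iZ_2^j]$, except that the weight is $0$ when $(i,j)=(-1,+1)$.
3. Multiply the weights in each triangle from lowest to highest, and sum over all assignments of signs.

The weights of a corner arc form a matrix as in Proposition 3, transposed or not according to the direction of travel. Indeed, $f=[Z_1Z_2]$ and $g=[Z_1Z_2^{-1}]$ satisfy $fg=\omega^{-4}gf=qgf$.

### Generators

Both sides of Theorem C are algebra homomorphisms, so it suffices to compare them on generators of $\mathcal S^\varepsilon(S)$. We find suitable generators by the classical reduction of traces (compare [Bu2]).

Since $\varepsilon^4=1$, a crossing change multiplies a link in $\mathcal S^\varepsilon(S)$ by $\varepsilon^2$. A change of framing also multiplies it by a nonzero scalar. So each $w\in\pi_1(S)$ defines a knot class $[w]$ up to a nonzero scalar, and these classes generate the algebra. The skein relation gives a linear relation, with nonzero coefficients, among $[u][v]$, $[uv]$ and $[uv^{-1}]$.

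Choose edges of $\lambda$ that cut $S$ into a disc, and write $w$ as a word in the dual free generators. If a generator occurs twice, then up to cyclic permutation $w$ has one of two forms, where $x$ is that generator or its inverse.

- If $w=xuxv$, then $[w]$ is a combination of $[xu][xv]$ and $[uv^{-1}]$, which involve shorter words.
- If $w=xux^{-1}v$, then $[w]$ is a combination of $[xu][x^{-1}v]$ and $[xuv^{-1}x]$. The last word has the first form and the same length as $w$.

By induction on length, the nonempty words with no repeated generator suffice. Each of them is represented by a curve that crosses some edge $e$ exactly once.

### Conclusion

After removing backtracks, such a curve is a sequence of corner arcs $\alpha_1,\dots,\alpha_\ell$ that starts and ends on $e$. We may use any framed knot in its homotopy class. Choose the vertically framed knot $K$ in which $\alpha_1,\dots,\alpha_\ell$ lie at successively greater heights, and which returns to its initial height as it crosses $e$. No other part of $K$ meets $e$, so this descent disturbs no height order.

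Form $K^{(n)}$ from small vertical translates of $K$. Over each triangle it is a stack consisting of $n$ copies of each $\alpha_k$ in that triangle, in order of increasing $k$.

For each $k$, let $\mathcal T_k$ be a separate copy of the algebra of the triangle containing $\alpha_k$. Let $M_k$ be the weight matrix of $\alpha_k$, with entries in $\mathcal T_k$. Put $t=\operatorname{tr}M_1\cdots M_\ell\in\bigotimes_k\mathcal T_k$, and define a linear map
$$\operatorname{mult}\colon\bigotimes_k\mathcal T_k\to\bigotimes_\Delta\mathcal T^\omega(\Delta),\qquad x_1\otimes\dots\otimes x_\ell\mapsto x_1\cdots x_\ell .$$
The state sum says exactly that $\operatorname{Tr}^\omega_\lambda(K^{(n)})=\operatorname{mult}(t^n)$ for all $n\ge0$. By Proposition 3,
$$\operatorname{Tr}^\omega_\lambda(K^T)=\operatorname{mult}\bigl(T_N(t)\bigr)=\operatorname{mult}\bigl(\operatorname{tr}M_1^{[N]}\cdots M_\ell^{[N]}\bigr).$$
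The right side is the state sum of $K$ with every weight raised to the $N$-th power, which is $F(\operatorname{Tr}^\iota_\lambda(K))$. ∎
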